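\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\emph{#1}\hspace{2pt}}

\title{Optimizing coverage functions from samples: the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimization from samples, i.e., choosing $k$ out of $n$ items so as to maximize a valuation that is known only on polynomially many sampled sets. Balkanski, Rubinstein and Singer showed that the best approximation ratio for monotone submodular valuations is $n^{1/4\pm o(1)}$. For coverage functions, their central example, they proved a lower bound of $n^{1/5-\eps}$ with exponentially large descriptions, and of $2^{\Omega(\sqrt{\log n})}$ with polynomial ones.
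We prove that the optimal exponent for coverage functions is $1/4$. Our lower bound of $\Omega(n^{1/4}/\log n)$ holds already for probabilistic coverage functions with $n$ rules. More generally, we determine the ratio up to logarithmic factors for every $k$ and every bound $h\ge k$ on the size of the sampled sets. For ordinary coverage functions we obtain $n^{1/4-\eps}$ with a universe of polynomial size, whose degree depends on $\eps$ and on the exponent of the number of samples.
In the proofs, we write the valuation as a net of fixed rules, view the sample as a linear system in the weights, and find solutions of this system whose optimal sets are far apart.
Finally, we iterate our matching algorithm and show that $r$ rounds of samples give ratio $O(rn^{1/(2r+2)})$ for all monotone submodular valuations, which meets the exponent of the known lower bound.
\end{abstract}

\section{Introduction}
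Coverage functions are a basic model of items with overlapping benefits. Each item covers part of a weighted universe, and a set of items is worth the total weight that it covers. They arise in facility location, in summarization, and in the spread of influence~\citep{KKT03}. The class is easy to optimize, since the greedy algorithm selects $k$ items worth a $1-1/e$ fraction of the optimum~\citep{NWF78}. It is also statistically easy to learn, since polynomially many samples from any distribution suffice to predict most values within a factor $1+\eps$~\citep{BDFKNR12}.

Optimization algorithms usually assume that the function can be evaluated at will. Often, however, all we have is a list of sets together with their observed values. How good a solution can be computed from such a list?

\citet{BRS22} formalized this question as \emph{optimization from samples}. Their main result is that coverage functions admit no constant approximation, whatever the sampling distribution. On $n$ items, they proved a lower bound of $2^{\Omega(\sqrt{\log n})}$ on the approximation ratio when the universe has polynomial size, and of $n^{1/5-\eps}$ when it may be exponential. For the larger class of monotone submodular functions they found the right exponent, with a lower bound of $n^{1/4-\eps}$ and an upper bound of $\tilde O(n^{1/4})$.

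To the best of our knowledge, the right exponent for coverage functions has remained unknown. The obstacle is that hard submodular instances use truncations such as $\min\{|S|,\ell\}$, which are additive on small sets and then stop growing. A coverage function that is additive on pairs is additive everywhere. It was therefore conceivable that coverage functions, and especially succinct ones, are polynomially easier. Here, we show that they are not.

\subsection{Our Contribution}
We first determine the ratio of optimization from samples for coverage functions, up to logarithmic factors. If $k$ items are to be selected and the sampled sets have at most $h\ge k$ items, it equals
\[
\min\Bigl\{k,\ \max\bigl\{(n/k)^{1/3},\,(n/h)^{1/2}\bigr\}\Bigr\}.
\]
The same formula holds for monotone submodular functions. In the worst case over $k$ it gives $n^{1/4}$ for unrestricted samples, and $n^{1/3}$ if only feasible sets are sampled. These exponents do not change even with $2^{n^{o(1)}}$ samples.

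Our hard instances are succinct: they are probabilistic coverage functions with at most $n$ rules. We then remove the probabilities, and obtain the lower bound $n^{1/4-\eps}$ for ordinary coverage functions of polynomial size. The degree of this polynomial grows with the exponent of the number of samples. For a universe of fixed polynomial size we prove a polynomial lower bound, but not a tight one.

The approach has a parallel in the work of \citet{FFKV23} on Hedonic Games. They observe that, if a valuation is a net of known formulas with unknown weights, then a sample is a linear system in the weights. They also observe that a solution concept can be learned only if the instances consistent with a sample share a solution. They use the first fact to prove learnability and the second to prove impossibility. Analogues of both appear in our lower bounds. We design rules whose linear system has a large kernel on small sets, and we move along this kernel to make any one of many disjoint blocks of items valuable.

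Finally, we consider several rounds of samples. Our upper bound rests on a filtering step that can be repeated, and $r$ repetitions give ratio $O(rn^{1/(2r+2)})$. Together with a lower bound of \citet{BS18}, this determines the optimal exponent for monotone submodular maximization in any constant number of rounds.

The proofs of three technical lemmas are in the Appendix.

\subsection{Related Work}
The closest work is that of \citet{BRS22}. From it we take the outline of the hard instance, namely a good block hidden among bad ones, together with masking items that make large samples uninformative. They build a good and a bad coverage function for individual blocks and then combine these. Our rules instead span many blocks at once, which keeps the value of all the bad blocks \emph{together} polylogarithmic. Our algorithm is a variant of theirs, which also ranks the items by estimated marginal values.

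Optimization from samples is possible for functions of bounded curvature~\citep{BRS16}, and for coverage functions under distributional assumptions when the samples reveal the covered elements~\citep{CSZZ20}. \citet{BS17} studied minimization, and \citet{QWTX26} recently revisited learnability in offline optimization in light of these impossibility results. The distributional learning of submodular functions was initiated by \citet{BH18}. Learning stable coalition structures from samples was introduced by \citet{SZ17}, and Hedonic Coalition Nets by \citet{EW09}.

The values of a coverage function on small sets determine its intersections of low order. Polynomials were first used to analyze this information by \citet{LN90}, and our interpolation nodes are the squares used by \citet{Spalek08} in his dual polynomial for OR. We also use the classical construction of limited independence due to \citet{Joffe74}.

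\section{Preliminaries}
Let $N$ be a set of $n\ge2$ \emph{items}, and write $[a]=\{1,\dots,a\}$. A \emph{valuation} is a monotone function $v:2^N\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. We write $v(e\mid S)=v(S\cup\{e\})-v(S)$. Given a budget $k\in[n]$, we denote by $\OPT$ the maximum of $v(S)$ over all $S$ with $|S|\le k$.

\subsection{Classes of Valuations}
A \emph{rule} is a pair $(p,\beta)$, where $p\in[0,1]^N$ and the \emph{weight} $\beta$ is nonnegative. A \emph{net} is a finite list of rules, and it defines the valuation
\[
v(S)=\sum_{(p,\beta)}\beta\,\Bigl(1-\prod_{e\in S}(1-p_e)\Bigr).
\]
The \emph{size} of a net is its number of rules. Its \emph{total weight} is the sum of the weights, which is an upper bound on $v$. We consider the following classes.
\begin{enumerate}
\item \emph{Coverage}: $v$ is given by a net in which every $p$ lies in $\{0,1\}^N$. Each rule is then a disjunction of items, and corresponds to one element of a weighted universe.
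\item \emph{Probabilistic coverage}: $v$ is given by an arbitrary net. Here, item $e$ covers the element $(p,\beta)$ with probability $p_e$, independently of the other items, as in the bipartite influence model of \citet{AGT12}.
\item \emph{Submodular}: $v(e\mid S)\ge v(e\mid S')$ whenever $S\subseteq S'$.
\end{enumerate}
A probabilistic rule is a convex combination of disjunctions. Hence the first two classes contain the same functions, and differ only in how size is measured. Coverage functions are submodular, and submodular valuations are subadditive.

\subsection{Optimization from Samples}
\begin{definition}
Let $k\le h\le n$. An \emph{$(m,h)$-scheme} picks sets $S_1,\dots,S_m\subseteq N$ of at most $h$ items each, possibly at random, without access to $v$. It then receives $v(S_1),\dots,v(S_m)$ and outputs a set $A$ of at most $k$ items. Its \emph{ratio} on a class is the least $\alpha$ such that $\E[v(A)]\ge\OPT/\alpha$ for every $v$ in the class.
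\end{definition}
In the model of \citet{BRS22}, the sets are drawn i.i.d.\ from a distribution. Our algorithm is of this form, while our lower bounds hold for any joint distribution and any running time. The case $h=n$ places no restriction on the samples, and $h=k$ means that only feasible sets are observed.

\section{The Ratio of Optimization from Samples}\label{sec:results}
In this section we state our main results, which are summarized in Table~\ref{tab:summary}. For $1\le k\le h\le n$, let
\[
\rho=\max\bigl\{(n/k)^{1/3},\,(n/h)^{1/2}\bigr\}
\qquad\text{and}\qquad
\alpha^*=\min\{k,\rho\}.
\]
Notice that $\alpha^*\le n^{1/4}$ if $h=n$, and that $\alpha^*\le n^{1/3}$ if $h=k$.

\begin{table}[t]\centering
\begin{tabular}{@{}lccc@{}}
\toprule
Class & Samples & Lower bound & Upper bound\\
\midrule
Probabilistic coverage, size $n$ & any & $\Omega(n^{1/4}/\log n)$ & $O(n^{1/4})^*$\\
Probabilistic coverage, size $n$ & feasible & $\Omega(n^{1/3}/\log n)$ & $O(n^{1/3})$\\
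Coverage, any size & any & $\Omega(n^{1/4}/\log n)$ & $O(n^{1/4})^*$\\
Coverage, size $n^{O(c/\eps)}$ & any & $\Omega(n^{1/4-\eps})$ & $O(n^{1/4})^*$\\
Coverage, size $n^2$ & any & $n^{1/(8c+16)}$ & $O(n^{1/4})^*$\\
\bottomrule
\end{tabular}
\caption{Ratios in the worst case over $k$. The lower bounds are for $n^c$ samples, and the upper bounds use $O(n^5\log n)$ samples. Bounds with an asterisk were known up to logarithmic factors.}\label{tab:summary}
\end{table}

\begin{theorem}\label{thm:main}
The following hold for all $1\le k\le h\le n$.
\begin{enumerate}[(i)]
\item Let $m\ge1$ and $\ell=\lceil\log_2(mn^2)\rceil$. On probabilistic coverage functions of size at most $n$, every $(m,h)$-scheme has ratio at least $\alpha^*/(80\ell^2)$.
\item For some $m=O(n^5\log n)$, there is a polynomial-time $(m,h)$-scheme with i.i.d.\ samples whose ratio on submodular valuations is at most $60\alpha^*$.
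\end{enumerate}
Moreover, for suitable $k$, the bound in (i) improves to $\Omega(n^{1/4}/\ell)$ when $h=n$ and to $\Omega(n^{1/3}/\ell)$ when $h=k$.
\end{theorem}

\begin{theorem}\label{thm:polysize}
Fix $c\ge1$ and $\eps\in(0,1)$. Let $n$ be large enough, and let $m\le n^c$.
\begin{enumerate}[(i)]
\item For all $k\le h\le n$, every $(m,h)$-scheme has ratio at least $\alpha^*/n^{\eps}$ on coverage functions of size $n^{O(c/\eps)}$.
\item For some $k$, every $(m,n)$-scheme has ratio at least $n^{1/(8c+16)}$ on coverage functions of size at most $n^2$.
\end{enumerate}
\end{theorem}

We prove the lower bounds in Sections~\ref{sec:nets} and~\ref{sec:lower}, and the upper bound in Section~\ref{sec:upper}.

\section{Nets that Agree on Small Sets}\label{sec:nets}
Fix positive integers $a$ and $\ell$, and put
\[
\kappa=a\ell^2,\qquad \tau=a\kappa=a^2\ell^2 .
\]
Let $T$ be a set of $\tau$ items, partitioned into \emph{blocks} $T_1,\dots,T_a$ of $\kappa$ items each. We want $a$ valuations that agree on all sets of at most $\ell$ items, such that the $i$-th one essentially counts the items of $T_i$.

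\begin{proposition}\label{prop:gadget}
There are a number $\Lambda\le7\ell^2$ and nets on $T$, defining valuations $g_1,\dots,g_a$, such that
\begin{enumerate}[a)]
\item $g_1(S)=\dots=g_a(S)$ for every $S\subseteq T$ with $|S|\le\ell$;
\item $|S\cap T_i|\le g_i(S)\le|S\cap T_i|+\Lambda$ for every $S\subseteq T$ and $i\in[a]$;
\item every net has total weight $\kappa+\Lambda$.
\end{enumerate}
Each of the nets has size at most $3\kappa$.
\end{proposition}

Once the vectors $p$ are fixed, property a) is a linear system in the weights. We will find its solutions from the next lemma, which shows that a few probabilistic rules with signed weights can count exactly up to $\ell$. Its proof is in Appendix~\ref{apx:nets}.

\begin{lemma}\label{lem:count}
Let $\theta_t=t^2/\ell^2$ for $t\in[\ell]$. There are rational numbers $\gamma_1,\dots,\gamma_\ell$ with $|\gamma_t|\le2\ell^2/t^2$ such that
\[
x=\sum_{t=1}^{\ell}\gamma_t\bigl(1-(1-\theta_t)^x\bigr)\qquad\text{for } x=0,1,\dots,\ell .
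\]
\end{lemma}

Applying the lemma to each block separately would cost weight of order $\ell^2$ per block, and the bad blocks together would be worth as much as the good one. We therefore apply it to unions of blocks, and let all the blocks share the same rules.

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
Let $2^d$ be the least power of two exceeding $a$, so that $2^d\le2a$. Choose distinct nonzero vectors $z_1,\dots,z_a\in\FF_2^d$. For $u\in\FF_2^d$, let $\sigma_u(i)=1$ if $\langle u,z_i\rangle=1$, and $\sigma_u(i)=-1$ otherwise. Let $H_u$ be the union of the blocks $T_i$ with $\sigma_u(i)=1$.

Two distinct nonzero vectors over $\FF_2$ are linearly independent. Hence, the sum of $\sigma_u(i)$ over all $u$ with $\sigma_u(j)=1$ equals $2^{d-1}$ if $j=i$, and $0$ otherwise. It follows that for every $S\subseteq T$,
\begin{equation}\label{eq:hadamard}
|S\cap T_i|=2^{1-d}\sum_{u}\sigma_u(i)\,|S\cap H_u| .
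\end{equation}

For $u\in\FF_2^d$ and $t\in[\ell]$, consider the vector $p$ that equals $\theta_t$ on $H_u$ and $0$ elsewhere. With weight one, it defines the function
\[
\phi_{u,t}(S)=1-(1-\theta_t)^{|S\cap H_u|}.
\]
Put $\lambda^i_{u,t}=2^{1-d}\sigma_u(i)\gamma_t$ and $\lambda_t=2^{1-d}|\gamma_t|$. The point is that $|\lambda^i_{u,t}|=\lambda_t$ does not depend on $i$. By Equation~(\ref{eq:hadamard}) and Lemma~\ref{lem:count},
\begin{equation}\label{eq:kernel}
|S\cap T_i|-\sum_{u,t}\lambda^i_{u,t}\,\phi_{u,t}(S)=0\qquad\text{whenever } |S|\le\ell .
\end{equation}
We add this kernel element to a common net whose weights are large enough to absorb its negative entries. That is, we define
\[
g_i(S)=|S\cap T_i|+\sum_{u,t}\bigl(\lambda_t-\lambda^i_{u,t}\bigr)\phi_{u,t}(S).
\]
The first term consists of $\kappa$ rules of weight one, each covered by a single item, and all the other weights are nonnegative. Thus $g_i$ is given by a net of size $\kappa+2^d\ell\le3\kappa$.

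By Equation~(\ref{eq:kernel}), $g_i(S)=\sum_{u,t}\lambda_t\phi_{u,t}(S)$ whenever $|S|\le\ell$, which proves a). Since $\sum_u\sigma_u(i)=0$, the weights of the functions $\phi_{u,t}$ in $g_i$ add up to
\[
\Lambda=\sum_{u,t}\lambda_t=2\sum_{t=1}^{\ell}|\gamma_t|\le\frac{2\pi^2}{3}\,\ell^2\le7\ell^2 .
\]
This proves c), and it also proves b) because $0\le\phi_{u,t}\le1$.
\end{proof}

The exact values of $\phi_{u,t}$ were needed only on sets of at most $\ell$ items. We can therefore remove the probabilities by using limited independence (see Appendix~\ref{apx:nets}).

\begin{lemma}\label{lem:derandomize}
If $\ell$ is a power of two, then properties a), b) and c) can be obtained with nets of at most $3\kappa(2\tau)^{\ell}$ disjunctions.
\end{lemma}

\section{Lower Bounds for Coverage Functions}\label{sec:lower}
The valuations $g_i$ have no good solution in common, and small samples cannot distinguish them. It remains to neutralize large samples. All our lower bounds follow from the next statement.

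\begin{proposition}\label{prop:lower}
Let $a\ge7$, $b\ge2$ and $\ell\ge1$ be integers with $a\ell^2\le k$ and $b^{\ell}\ge mn^2$. Suppose that
\[
\text{\upshape(M)}\quad bka^3\ell^2\le n
\qquad\text{or}\qquad
\text{\upshape(S)}\quad 3bha^2\ell\le n .
\]
Then every $(m,h)$-scheme has ratio at least $a/22$ on probabilistic coverage functions of size at most $n$. If $\ell$ is a power of two, the same holds on coverage functions of size at most $n(2a^2\ell^2)^{\ell}$.
\end{proposition}

\begin{proof}
We use $\kappa$, $\tau$ and $\Lambda$ from Section~\ref{sec:nets}, and put $W=\kappa+\Lambda$ and $q=\lfloor k/\kappa\rfloor$. Since $a\ge7$, we have $W\le2\kappa$. Since $\kappa\le k$, we have $k/2\le q\kappa\le k$. Fix one of the two conditions that holds.

\proofpart{The instances.}
A \emph{layout} consists of $q$ disjoint sets $T^1,\dots,T^q\subseteq N$, each partitioned into $a$ blocks $T^j_1,\dots,T^j_a$ of $\kappa$ items. In case (M), each $T^j$ also comes with $\tau$ sets of $(b-1)\tau$ items, which we call its \emph{masks}. All masks are disjoint from each other and from $T^1,\dots,T^q$. There are enough items for this: case (M) needs at most $qb\tau^2\le bka^3\ell^2\le n$ of them, and case (S) needs $q\tau\le ka\le ha\le n$.

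An instance is given by a layout and by indices $i_1,\dots,i_q\in[a]$. Let $g^j(S)$ be the value of $S\cap T^j$ under a copy of $g_{i_j}$ placed on $T^j$. In case (S), let $v^j=g^j$. In case (M), let $\nu_j(S)$ be the fraction of the masks of $T^j$ that $S$ intersects, and let
\[
v^j(S)=\nu_j(S)\,W+\bigl(1-\nu_j(S)\bigr)\,g^j(S).
\]
In both cases, the valuation is $v=\sum_j v^j$.

In case (S), $v$ has a net of size at most $3\kappa q\le q\tau\le n$. In case (M), take the net of $g^j$ and a mask $M$ of $T^j$, and set $p_e=1$ for all $e\in M$ in every rule. By property c), the resulting function equals $W$ if $S$ intersects $M$, and $g^j(S)$ otherwise. The average of these functions over the $\tau$ masks is $v^j$. Thus $v$ has a net of size at most $3\kappa\tau q\le q\tau^2\le n$. If we start from Lemma~\ref{lem:derandomize} instead, all rules are disjunctions and the size is at most $n(2\tau)^\ell$. The rest of the proof uses only properties a), b) and c), so it applies to both versions.

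\proofpart{Values of feasible sets.}
Let $G=\bigcup_j T^j_{i_j}$, which has $q\kappa\le k$ items. Since $v^j\ge g^j$, property b) gives
\begin{equation}\label{eq:opt}
\OPT\ge v(G)\ge q\kappa\ge k/2 .
\end{equation}
A set $A$ of at most $k$ items intersects at most $k$ masks. Again by property b),
\begin{equation}\label{eq:alg}
v(A)\le|A\cap G|+q\Lambda+\frac{kW}{\tau}\le|A\cap G|+\frac{7k}{a}+\frac{2k}{a}.
\end{equation}

\proofpart{The sample hides the indices.}
Fix the random choices of the scheme. Then $S_1,\dots,S_m$ are fixed, and the output $A$ is a function of their values. We choose the layout and the indices independently and uniformly at random. We say that a set $S$ \emph{exposes} $T^j$ if $|S\cap T^j|>\ell$ and, in case (M), $S$ also misses some mask of $T^j$. If $S$ does not expose $T^j$, then $v^j(S)$ does not depend on the indices, either by property a) or because $v^j(S)=W$.

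Let $S$ be one of the sampled sets. In case (S), $T^j$ is a uniformly random set of $\tau$ items, so
\[
\Pr\bigl[\,|S\cap T^j|>\ell\,\bigr]\le\binom{|S|}{\ell}\Bigl(\frac{\tau}{n}\Bigr)^{\ell}\le\Bigl(\frac{3h\tau}{\ell n}\Bigr)^{\ell}\le b^{-\ell}.
\]
In case (M), consider one mask $M$ of $T^j$ and condition on the union $T^j\cup M$. This determines $Z=S\cap(T^j\cup M)$, while $T^j$ remains a uniformly random set of $\tau$ out of these $b\tau$ items. The event that $|S\cap T^j|>\ell$ and $S\cap M=\emptyset$ requires $|Z|>\ell$ and $Z\subseteq T^j$. Its probability is therefore at most $b^{-\ell}$, whatever the size of $S$.

There are at most $n$ sets $T^j$ and at most $n$ masks. In either case, a union bound shows that some sampled set exposes some $T^j$ with probability at most $mnb^{-\ell}\le1/n\le1/a$.

\proofpart{Conclusion.}
Whether an exposure occurs depends only on the layout. For a layout without exposures, the output $A$ is the same for all choices of the indices, and each of its items lies in $G$ with probability at most $1/a$. For any other layout we use $|A\cap G|\le k$. Hence $\E|A\cap G|\le 2k/a$, and Equation~(\ref{eq:alg}) gives $\E[v(A)]\le11k/a$.

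This bound remains true after averaging over the random choices of the scheme. Therefore, on some fixed instance the expected value of the output is at most $11k/a$, which is at most $22\,\OPT/a$ by Equation~(\ref{eq:opt}).
\end{proof}

It remains to choose the parameters. Let $b\ge2$ and $\ell$ satisfy $b^\ell\ge mn^2$, and put $x=\alpha^*/(\ell^2\sqrt{3b})$ and $a=\lfloor x\rfloor$. Then $a\ell^2\le k$. Furthermore, condition (M) holds if $\rho=(n/k)^{1/3}$, and condition (S) holds if $\rho=(n/h)^{1/2}$. If $x\ge7$, then $a\ge7x/8$, and Proposition~\ref{prop:lower} shows that the ratio is at least
\begin{equation}\label{eq:general}
\frac{\alpha^*}{50\,\ell^2\sqrt b}\,.
\end{equation}
If $x<7$, this quantity is less than one, so it is a lower bound in that case too.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Take $b=2$ and $\ell=\lceil\log_2(mn^2)\rceil$. Part (i) follows from Equation~(\ref{eq:general}).

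For the last claim, we apply Proposition~\ref{prop:lower} with $k=a\ell^2$. When $h=n$, we take $a=\lfloor(n/2)^{1/4}/\ell\rfloor$, which satisfies (M). When $h=k$, we take $a=\lfloor(n/6)^{1/3}/\ell\rfloor$, which satisfies (S). In both cases the claim is trivial if $a<7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polysize}]
For (i), take $b=\lceil n^{\eps}\rceil$, and let $\ell$ be the least power of two that is at least $(c+2)/\eps$. Then $b^\ell\ge mn^2$, and the bound in Equation~(\ref{eq:general}) exceeds $\alpha^*/n^\eps$ for large $n$. Since $a\ell\le n$, the size is at most $n(2n^2)^{\ell}=n^{O(c/\eps)}$.

For (ii), take $b=\lceil\sqrt n\rceil$, and let $\ell$ be the least power of two that is at least $2(c+2)$. Then $b^\ell\ge mn^2$ and $8\le\ell<4(c+2)$. Put $a=\lfloor n^{1/(2\ell)}/(2\ell)\rfloor$ and $k=a\ell^2$. Condition (M) holds because $b(a\ell)^4\le bn^{2/\ell}/16\le n$, and the size is at most $n(2a^2\ell^2)^\ell\le n^2$. For large $n$ we have $a\ge7$ and $a/22\ge n^{1/(8c+16)}$.
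\end{proof}

\section{A Matching Algorithm}\label{sec:upper}
In this section $v$ is any submodular valuation. For $X\subseteq N$ with $|X|\ge k$, let $F(X)$ be the expected value of a uniformly random set of $k$ items of $X$. If $Z$ is a random subset of $X$ that is uniform conditionally on its size, then
\begin{equation}\label{eq:split}
\E[v(Z)]\le\Bigl(1+\frac{\E|Z|}{k}\Bigr)F(X).
\end{equation}
To see this, order $Z$ at random and cut it into $\lceil|Z|/k\rceil$ pieces of at most $k$ items. Each piece has expected value at most $F(X)$ by monotonicity, and $v$ is subadditive.

The algorithm discards the items of small expected marginal value. Given $X$ and an integer $s$ with $k\le s\le|X|$, let $R$ be a uniformly random set of $s$ items of $X$, and for $e\in X$ define
\[
\mu_e=\E\bigl[\,v(R)-v(R\setminus\{e\})\;\big|\;e\in R\,\bigr].
\]

\begin{definition}
A set $Y\subseteq X$ with $|Y|\ge k$ is an \emph{$s$-filter} of $X$ if $\mu_{e'}\le\mu_e+\OPT/(2k)$ for all $e\in Y$ and $e'\in X\setminus Y$.
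\end{definition}

We first show that the discarded items are worth little compared with random solutions.

\begin{lemma}\label{lem:filter}
Let $Y$ be an $s$-filter of $X$. For every $O\subseteq X\setminus Y$ with $|O|\le k$,
\[
v(O)\le\Bigl(1+\frac sk\Bigr)F(X)+\Bigl(1+\frac{k|X|}{s|Y|}\Bigr)F(Y)+\frac{|O|}{2k}\,\OPT .
\]
\end{lemma}

\begin{proof}
Let $\mu=\min_{e\in Y}\mu_e\ge0$. By submodularity, $v(R\cap Y)\ge\sum_{e\in R\cap Y}v(e\mid R\setminus\{e\})$. We take expectations and apply Equation~(\ref{eq:split}) to the random subset $R\cap Y$ of $Y$. This gives
\[
\frac{s|Y|}{|X|}\,\mu\le\E[v(R\cap Y)]\le\Bigl(1+\frac{s|Y|}{k|X|}\Bigr)F(Y),
\qquad\text{so}\qquad
k\mu\le\Bigl(1+\frac{k|X|}{s|Y|}\Bigr)F(Y).
\]
Now let $R'$ be a uniformly random set of $s-1$ items of $X$. Conditionally on $e\notin R'$, it is distributed as $R\setminus\{e\}$ conditionally on $e\in R$. Since $v(e\mid R')=0$ when $e\in R'$, we get $\E[v(e\mid R')]\le\mu_e$. By monotonicity and submodularity,
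\[
v(O)\le\E[v(R')]+\sum_{e\in O}\E[v(e\mid R')]\le\Bigl(1+\frac sk\Bigr)F(X)+|O|\Bigl(\mu+\frac{\OPT}{2k}\Bigr).
\]
The claim follows from $|O|\mu\le k\mu$.
\end{proof}

A filter can be computed from samples. Let $\mathcal D(X,s)$ be the distribution that picks one of the sizes $1$, $s-1$ and $s$, with probability $1/3$ each, and then a uniformly random subset of $X$ of that size. The following lemma is proved in Appendix~\ref{apx:upper}.

\begin{lemma}\label{lem:estimate}
Let $k\le y\le|X|$. There is a polynomial-time procedure that uses $O(n^5\log n)$ i.i.d.\ samples from $\mathcal D(X,s)$ and returns an item of $X$ and a set of $y$ items of $X$. With probability at least $1-1/(2n)$, the item has the largest singleton value in $X$ and the set is an $s$-filter of $X$.
\end{lemma}

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Optimizing a submodular valuation from samples}\label{alg:ops}
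\KwIn{$N$, $k$, $h$}
\KwOut{A set of at most $k$ items}
$s\gets\min\{h,\lceil(nk^2)^{1/3}\rceil\}$, \quad $y\gets\lceil k\sqrt{n/s}\,\rceil$\;
From samples of $\mathcal D(N,s)$, compute an item $e^*$ and a set $Y$ of $y$ items as in Lemma~\ref{lem:estimate}\;
$A_1\gets\{e^*\}$\;
$A_2\gets$ a uniformly random set of $k$ items of $N$\;
$A_3\gets$ a uniformly random set of $k$ items of $Y$\;
\KwRet{one of $A_1,A_2,A_3$, uniformly at random}
\end{algorithm}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We use Algorithm~\ref{alg:ops}. Its parameters satisfy $k\le s\le h$ and $k\le y\le n$. By the choice of $s$ we have $\sqrt{n/s}\le\rho$, and
\[
\frac sk\le\rho+1,\qquad \frac yk\le\rho+1,\qquad \frac{kn}{sy}\le\rho .
\]
Suppose that the procedure of Lemma~\ref{lem:estimate} succeeds, and let $O$ be an optimal set. Equation~(\ref{eq:split}) gives $v(O\cap Y)\le v(Y)\le(\rho+2)F(Y)$. Applying Lemma~\ref{lem:filter} to $O\setminus Y$, we obtain
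\[
\OPT\le v(O\cap Y)+v(O\setminus Y)\le(\rho+2)F(N)+(2\rho+3)F(Y)+\frac{\OPT}{2}.
\]
Since $\rho\ge1$, it follows that $F(N)+F(Y)\ge\OPT/(10\rho)$. Moreover, $v(\{e^*\})\ge\OPT/k$ by subadditivity. The expected values of the three candidates thus add up to at least $\OPT/(10\alpha^*)$. The procedure succeeds with probability at least $1/2$, and each candidate is returned with probability $1/3$, so the ratio is at most $60\alpha^*$.
\end{proof}

\subsection{Several Rounds of Samples}
An \emph{$r$-round algorithm} observes the values of polynomially many sets in each of $r$ rounds, and the sets of a round may depend on the values observed in earlier rounds. \citet{BS18} proved that, for constant $r$, every such algorithm has ratio $\Omega(n^{1/(2r+2)}/\log^2n)$ on submodular valuations, in the worst case over $k$. Repeating our filter attains this exponent.

\begin{theorem}\label{thm:rounds}
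For every $r\in[n]$, there is a polynomial-time $r$-round algorithm whose ratio on submodular valuations is
\[
O\Bigl(r\cdot\min\bigl\{k,(n/k)^{1/(2r+1)}\bigr\}\Bigr)\le O\bigl(r\,n^{1/(2r+2)}\bigr).
\]
\end{theorem}

\begin{proof}
Let $a=\lceil(n/k)^{1/(2r+1)}\rceil$ and $n_j=\min\{n,ka^{2(r-j)+1}\}$ for $0\le j\le r$. Thus $n_0=n$, $n_{j-1}\le a^2n_j$, and $k\le n_r\le ka$. We build sets $N=X_0\supseteq\dots\supseteq X_r$ with $|X_j|=n_j$. If $n_j=n_{j-1}$, we keep $X_j=X_{j-1}$. Otherwise $n_{j-1}>n_j\ge ka$, and in round $j$ we use Lemma~\ref{lem:estimate} to compute a $ka$-filter $X_j$ of $X_{j-1}$. In the first round we also query all singletons.

With probability at least $1/2$, all the filters are correct. Let $O$ be an optimal set and $O_j=O\cap(X_{j-1}\setminus X_j)$. By Lemma~\ref{lem:filter} and Equation~(\ref{eq:split}),
\[
v(O_j)\le(1+a)\bigl(F(X_{j-1})+F(X_j)\bigr)+\frac{|O_j|}{2k}\,\OPT,
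\qquad
v(O\cap X_r)\le(1+a)F(X_r).
\]
Adding these inequalities gives $\OPT\le4(1+a)\sum_{j=0}^rF(X_j)$. We return, uniformly at random, one of $r+2$ candidates: the best singleton, and a random set of $k$ items from each $X_j$. The ratio is at most $2(r+2)\min\{k,4(1+a)\}$.
\end{proof}

\section{Conclusions}
We showed that, up to logarithmic factors, coverage functions are as hard to optimize from samples as general submodular valuations, for every budget $k$ and every bound $h\ge k$ on the size of the sampled sets. Two questions remain open. The first concerns ordinary coverage functions of a fixed polynomial size, say $n^2$. Our exponent for this class decreases as the number of samples grows, and we do not know whether this is necessary. The second is whether Theorem~\ref{thm:rounds} is tight for coverage functions when $r\ge2$.

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2012)]{AGT12}
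N.~Alon, I.~Gamzu, and M.~Tennenholtz.
Optimizing budget allocation among channels and influencers.
In \emph{WWW}, 2012.

\bibitem[Badanidiyuru et~al.(2012)]{BDFKNR12}
A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan, and T.~Roughgarden.
Sketching valuation functions.
In \emph{SODA}, 2012.

\bibitem[Balcan and Harvey(2018)]{BH18}
M.-F. Balcan and N.~J.~A. Harvey.
Submodular functions: Learnability, structure, and optimization.
\emph{SIAM Journal on Computing}, 47(3):703--754, 2018.

\bibitem[Balkanski et~al.(2016)]{BRS16}
E.~Balkanski, A.~Rubinstein, and Y.~Singer.
The power of optimization from samples.
In \emph{NIPS}, 2016.

\bibitem[Balkanski et~al.(2022)]{BRS22}
E.~Balkanski, A.~Rubinstein, and Y.~Singer.
The limitations of optimization from samples.
\emph{Journal of the ACM}, 69(3), 2022. Preliminary version in \emph{STOC}, 2017.

\bibitem[Balkanski and Singer(2017)]{BS17}
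E.~Balkanski and Y.~Singer.
Minimizing a submodular function from samples.
In \emph{NIPS}, 2017.

\bibitem[Balkanski and Singer(2018)]{BS18}
E.~Balkanski and Y.~Singer.
The adaptive complexity of maximizing a submodular function.
In \emph{STOC}, 2018.

\bibitem[Chen et~al.(2020)]{CSZZ20}
W.~Chen, X.~Sun, J.~Zhang, and Z.~Zhang.
Optimization from structured samples for coverage functions.
In \emph{ICML}, 2020.

\bibitem[Elkind and Wooldridge(2009)]{EW09}
E.~Elkind and M.~Wooldridge.
Hedonic coalition nets.
In \emph{AAMAS}, 2009.

\bibitem[Fioravanti et~al.(2023)]{FFKV23}
S.~Fioravanti, M.~Flammini, B.~Kodric, and G.~Varricchio.
PAC learning and stabilizing Hedonic Games: towards a unifying approach.
In \emph{AAAI}, 2023.

\bibitem[Joffe(1974)]{Joffe74}
A.~Joffe.
On a set of almost deterministic $k$-independent random variables.
\emph{Annals of Probability}, 2(1):161--162, 1974.

\bibitem[Kempe et~al.(2003)]{KKT03}
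D.~Kempe, J.~Kleinberg, and \'E.~Tardos.
Maximizing the spread of influence through a social network.
In \emph{KDD}, 2003.

\bibitem[Linial and Nisan(1990)]{LN90}
N.~Linial and N.~Nisan.
Approximate inclusion-exclusion.
\emph{Combinatorica}, 10(4):349--365, 1990.

\bibitem[Nemhauser et~al.(1978)]{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions I.
\emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem[Qian et~al.(2026)]{QWTX26}
C.~Qian, C.-G. Wang, R.-X. Tan, and K.~Xue.
Rethinking learnability in offline data-driven optimization.
arXiv:2609.01493, 2026.

\bibitem[Sliwinski and Zick(2017)]{SZ17}
J.~Sliwinski and Y.~Zick.
Learning hedonic games.
In \emph{IJCAI}, 2017.

\bibitem[\v{S}palek(2008)]{Spalek08}
R.~\v{S}palek.
A dual polynomial for OR.
arXiv:0803.4516, 2008.

\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:nets}}\label{apx:nets}

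\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $x\in\{0,\dots,\ell\}$, the function $Q(\theta)=(1-(1-\theta)^x)/\theta$ is a polynomial of degree less than $\ell$, and $Q(0)=x$. Lagrange interpolation at $\theta_1,\dots,\theta_\ell$ gives
\[
x=\sum_{t=1}^{\ell}Q(\theta_t)\prod_{j\ne t}\frac{\theta_j}{\theta_j-\theta_t},
\]
where $j$ ranges over $[\ell]\setminus\{t\}$. The required identity therefore holds with
\[
\gamma_t=\frac{\ell^2}{t^2}\prod_{j\ne t}\frac{j^2}{j^2-t^2}.
\]
To bound these numbers, observe that
\[
\prod_{j\ne t}j^2=\frac{(\ell!)^2}{t^2},\qquad
\prod_{j\ne t}|j-t|=(t-1)!\,(\ell-t)!,\qquad
\prod_{j\ne t}(j+t)=\frac{(\ell+t)!}{2t\cdot t!}.
\]
Since the central binomial coefficient is the largest one, we conclude that
\[
|\gamma_t|=\frac{2\ell^2}{t^2}\cdot\frac{(\ell!)^2}{(\ell-t)!\,(\ell+t)!}
=\frac{2\ell^2}{t^2}\cdot\frac{\binom{2\ell}{\ell+t}}{\binom{2\ell}{\ell}}\le\frac{2\ell^2}{t^2}.\qedhere
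\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:derandomize}]
Let $\FF$ be a field whose order is a power of two with $\tau\le|\FF|<2\tau$, and label the items $e\in T$ by distinct elements $x_e\in\FF$. Since $\ell^2\le\tau$ is a power of two, it divides $|\FF|$. Hence, for each $t\in[\ell]$ we can fix a set $B_t\subseteq\FF$ with exactly $\theta_t|\FF|$ elements.

Let $\psi$ be a uniformly random polynomial over $\FF$ of degree less than $\ell$, and define
\[
\phi'_{u,t}(S)=\Pr\bigl[\,\psi(x_e)\in B_t\text{ for some } e\in S\cap H_u\,\bigr].
\]
This function is an average of $|\FF|^\ell\le(2\tau)^\ell$ disjunctions. Some of them may be empty, and we keep these as rules with $p=0$, so that the total weight is exactly one. The values of $\psi$ at any $\ell$ distinct points are independent and uniform. Thus $\phi'_{u,t}(S)=\phi_{u,t}(S)$ whenever $|S|\le\ell$.

Now replace $\phi_{u,t}$ by $\phi'_{u,t}$ in the definition of $g_i$. The values on sets of at most $\ell$ items do not change, so a) holds. The total weight does not change and $0\le\phi'_{u,t}\le1$, so b) and c) hold as well.
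\end{proof}

\section{Omitted Proofs from Section~\ref{sec:upper}}\label{apx:upper}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
By subadditivity, all values lie in $[0,n\cdot\OPT]$, so we may assume that $\OPT>0$. Let $S\sim\mathcal D(X,s)$. For every $e\in X$,
\[
\mu_e=\E\bigl[v(S)\;\big|\;|S|=s,\ e\in S\bigr]-\E\bigl[v(S)\;\big|\;|S|=s-1,\ e\notin S\bigr].
\]
The procedure estimates both terms by their empirical means over $m$ samples. It returns the $y$ items with the largest estimates and the best singleton that it has observed. If any of these is undefined, it makes an arbitrary choice.

For each $e$, the two conditioning events and the event $S=\{e\}$ have probability at least $1/(3n)$. By the Chernoff bound, all of these at most $3n$ events occur at least $m/(6n)$ times, except with probability $3n\exp(-m/(24n))$. In particular, every singleton is then observed.

Fix one of the conditioning events, and condition on which samples satisfy it. These samples are i.i.d.\ from the corresponding conditional distribution. If there are at least $m/(6n)$ of them, then by Hoeffding's inequality their empirical mean errs by more than $\OPT/(8k)$ with probability at most
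\[
2\exp\Bigl(-\frac{2}{64k^2n^2}\cdot\frac{m}{6n}\Bigr)\le2\exp\Bigl(-\frac{m}{192\,n^5}\Bigr).
\]
Take $m=\lceil Cn^5\log n\rceil$ for a large enough constant $C$. By a union bound, with probability at least $1-1/(2n)$ every singleton is observed and every $\mu_e$ is estimated within $\OPT/(4k)$. In this case, a discarded item $e'$ and a retained item $e$ satisfy $\mu_{e'}\le\mu_e+\OPT/(2k)$, as required.
\end{proof}

\end{document}
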